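\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\glo}{\underline{g}}
\newcommand{\ghi}{\overline{g}}
\newcommand{\Mlo}{\underline{M}}
\newcommand{\Mhi}{\overline{M}}
\newcommand{\hs}{\hat{\sigma}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title{A Short Proof of Convergence of Monte Carlo Tree Search\\ in Simultaneous Move Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Monte Carlo tree search (MCTS) with propagated means in two-player zero-sum games with simultaneous moves and otherwise perfect information. A theorem of Lis\'y, Kova\v{r}\'ik, Lanctot and Bo\v{s}ansk\'y states that, in a game of depth $D$, any $\epsilon$-Hannan consistent selection method with guaranteed exploration eventually yields a subgame perfect $(2D^2+\delta)\epsilon$-Nash equilibrium. We give a short proof with the same hypotheses and the same constant. It uses neither the minimax theorem nor the value of any subgame. Instead, we compare one run of the search with itself at two different times, which shows that the means stored in the tree cannot oscillate much. These means then bound the best responses of both players directly.
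\end{abstract}

\section{Introduction}

Games in which two opponents repeatedly choose their moves at the same time are a basic model of adversarial planning. They can be solved by backward induction, but large instances are usually played by sampling methods such as Monte Carlo tree search (MCTS). Optimal play in these games may require randomization, and the popular selection rule UCT~\cite{uct} can miss the equilibrium even in a game with one stage~\cite{shafiei}. This motivates selecting actions by algorithms with small regret, such as regret matching~\cite{hart} and Exp3~\cite{exp3}.

The first convergence guarantee for this approach is due to Lis\'y et al.~\cite[Theorem~4.11]{lisy}. It concerns a search in which each node returns the mean of the rewards it has received. Kova\v{r}\'ik and Lis\'y~\cite{kl18,kl15} showed that Hannan consistency does not suffice without averaging. They also analyzed a differently averaged algorithm, SM-MCTS-A, with the constant $2D(D+1)$ in place of $2D^2$; Becker and Sunberg~\cite{becker} build on that result. Zhang et al.~\cite{zhang} proved a related finite-time bound for Markov games with full-information feedback. These analyses follow one plan. They bound the distance of the algorithm's estimates from the exact values of the subgames, transfer the regret bounds to the matrix games formed by those values, and add up the resulting losses along the tree.

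In this paper, we prove the theorem of~\cite{lisy} without the exact values. One lemma translates the definition of regret into a pair of inequalities for the stored means. One induction, whose arithmetic is $(d+1)^2=d^2+2d+1$, then gives the theorem. The regret inequalities and their use for $D=1$ are the argument of Freund and Schapire~\cite{fs} for the minimax theorem. Induction over the tree is the approach of~\cite{lisy}, and bounding a best response by a learner's own estimates is familiar from optimistic learning in Markov games~\cite{bai}. The step that we have not seen in this setting is to play one player's empirical strategy at time $t$ against the other's at time $t'$. It adapts the classical argument that any two equilibria of a zero-sum game have the same payoff, and it is what makes the exact values unnecessary.

\section{Definitions and background}

A game is a finite tree with root $h_0$, inner states $\cH$ and terminal states $\cZ$. In a state $h\in\cH$, the players simultaneously choose $i\in\cA_1(h)$ and $j\in\cA_2(h)$, and play moves to the child $h_{ij}$. In a state $z\in\cZ$, player~1 receives $u(z)\in[0,1]$ and player~2 receives $1-u(z)$. The \emph{height} of a state is the largest number of joint moves that can still be made from it. The \emph{depth} $D$ of the game is the height of $h_0$, so a matrix game has depth~1.

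A \emph{mixed action} is a probability distribution over a player's actions in one state, written as a row for player~1 and as a column for player~2. A \emph{behavioral strategy} $\sigma_k$ of player $k$ assigns a mixed action $\sigma_k^h$ to each $h\in\cH$. The expected utility of player~1 in the subgame rooted at $h$ equals $u(h)$ if $h$ is terminal, and otherwise
\begin{equation}\label{eq:rec}
u^h(\sigma_1,\sigma_2)=\sum_{i,j}\sigma_1^h(i)\,\sigma_2^h(j)\,u^{h_{ij}}(\sigma_1,\sigma_2).
\end{equation}
We write $u^h(br,\sigma_2)=\max_{\sigma_1}u^h(\sigma_1,\sigma_2)$ and $u^h(\sigma_1,br)=\min_{\sigma_2}u^h(\sigma_1,\sigma_2)$ for the utilities under best responses. A profile $(\sigma_1,\sigma_2)$ is a \emph{subgame perfect $\eta$-Nash equilibrium} if, for every $h\in\cH$,
\begin{equation}\label{eq:ne}
u^h(br,\sigma_2)-u^h(\sigma_1,\sigma_2)\le\eta
\quad\text{and}\quad
u^h(\sigma_1,\sigma_2)-u^h(\sigma_1,br)\le\eta .
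\end{equation}
Both differences are nonnegative, so it is enough that their sum, $u^h(br,\sigma_2)-u^h(\sigma_1,br)$, be at most $\eta$.

\section{Simultaneous move Monte Carlo Tree Search}

Each inner node $h$ stores a reward sum $X_h$ and a visit count $n_h$, both initially zero. It also holds one copy of a selection algorithm $A$ for each player. An \emph{iteration} is a call of the following procedure at the root.

\begin{center}
\begin{minipage}{0.92\linewidth}
SM-MCTS$(h)$:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item If $h\in\cZ$, return $u(h)$.
\item Let the two copies of $A$ at $h$ select actions $i$ and $j$.
\item Set $r\gets\text{SM-MCTS}(h_{ij})$.
\item Set $X_h\gets X_h+r$ and $n_h\gets n_h+1$.
\item Update the two copies of $A$, with rewards $r$ and $1-r$ respectively.
\item Return $X_h/n_h$.
\end{enumerate}
\end{minipage}
\end{center}

This is the mean-propagating version of Algorithm~1 of~\cite{lisy}, run on the complete tree, which is the setting of the theorem there. A remark in the appendix covers incremental growth of the tree.

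\section{Formal analysis}

The idea is to use the stored mean $X_h/n_h$ as the common reference point for the best responses of both players. The obstacle is that a node has learned against the \emph{past} means of its children, while their current strategies are controlled by their \emph{current} means. For $\epsilon>0$ the means need not converge, so we bound how far they oscillate. We first fix the notation, then examine a single node, and finally treat the whole tree. Complete proofs are in the appendix.

\subsection{Notation and definitions}

In a \emph{repeated game}, round $s$ has a payoff matrix $(a_{ij}(s))$ with entries in $[0,1]$. The matrix may be random and may depend on earlier rounds, but it is settled before the players independently draw their actions $i_s$ and $j_s$. They then receive $a_{i_sj_s}(s)$ and $1-a_{i_sj_s}(s)$. The two hypotheses of~\cite{lisy} are the following.

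\begin{defn}
An algorithm $A$ is \emph{$\epsilon$-Hannan consistent} if, in every repeated game, player~1 using $A$ almost surely satisfies
\[
\limsup_{N\to\infty}\ \max_i\frac1N\sum_{s=1}^N\bigl(a_{ij_s}(s)-a_{i_sj_s}(s)\bigr)\le\epsilon,
\]
and player~2 using $A$ satisfies the corresponding bound for the payoffs $1-a_{ij}(s)$.
\end{defn}

\begin{defn}
An algorithm $A$ has \emph{guaranteed exploration} if, in every repeated game in which both players use $A$, almost surely each joint action is played infinitely often.
\end{defn}

Let $g^h(t)$ be the mean $X_h/n_h$ after $t$ iterations, and put $g^z(t)=u(z)$ for $z\in\cZ$. The \emph{empirical frequencies} $\hs_k^h(t)$ give the fraction of the visits to $h$ so far in which player $k$ chose each action. Together they form a behavioral strategy $\hs_k(t)$. The \emph{average strategies} $\bar\sigma_k(t)$ are obtained by averaging the distributions from which those actions were drawn. Before the first visit to $h$, all these quantities are arbitrary.

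For a fixed run of the search, define the numbers and matrices
\[
\glo^h=\liminf_{t\to\infty}g^h(t),\quad
\ghi^h=\limsup_{t\to\infty}g^h(t),\qquad
\Mlo^h=\bigl(\glo^{h_{ij}}\bigr)_{i,j},\quad
\Mhi^h=\bigl(\ghi^{h_{ij}}\bigr)_{i,j}.
\]
The symbol $o(1)$ denotes a term that tends to zero along the run. Its rate may depend on the run.

\subsection{Repeated matrix games at a single node}

The following lemma is the only place where the two hypotheses are used.

\begin{lem}\label{lem:node}
Let $A$ be $\epsilon$-Hannan consistent with guaranteed exploration. Then almost surely, for every $h\in\cH$ and uniformly over mixed actions $p$ of player~1 and $q$ of player~2 at $h$,
\begin{equation}\label{eq:node}
p\,\Mlo^h\,\hs_2^h(t)-\epsilon-o(1)\ \le\ g^h(t)\ \le\ \hs_1^h(t)\,\Mhi^h\,q+\epsilon+o(1).
\end{equation}
The same holds with the average strategies in place of the empirical frequencies.
\end{lem}

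This is the definition of regret, with each payoff replaced by its lower or upper limit.

\subsection{Extensive-form games with simultaneous moves}

We can now state the theorem. Its second assertion is Theorem~4.11 of~\cite{lisy}.

\begin{thm}\label{thm:main}
Run SM-MCTS on a game of depth $D$ with an $\epsilon$-Hannan consistent algorithm with guaranteed exploration, where $\epsilon\ge0$. Then almost surely, for every $h\in\cH$,
\begin{equation}\label{eq:gap}
u^h(br,\hs_2(t))-u^h(\hs_1(t),br)\le 2D^2\epsilon+o(1).
\end{equation}
In particular, if $\epsilon>0$, then for every $\delta>0$ there is almost surely a time $t_0$ after which $(\hs_1(t),\hs_2(t))$ is always a subgame perfect $(2D^2+\delta)\epsilon$-Nash equilibrium. The same holds for the average strategies.
\end{thm}

The proof applies~\eqref{eq:node} in two ways. Taking $p$ and $q$ to be empirical frequencies from two different times shows that each level of the tree adds at most $2\epsilon$ to the oscillation $\ghi^h-\glo^h$. Taking them to be best responses shows that, at height $d$, a best response gains at most $d^2\epsilon+o(1)$ over the current mean. In passing to height $d+1$, the strategies of the children contribute $d^2\epsilon$, the oscillation of their means contributes $2d\epsilon$, and the regret at the node contributes~$\epsilon$.

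\section{Comparison with the original proof}

The proof in~\cite{lisy} starts from the minimax values of all subgames. It establishes convergence in matrix games (Lemma~4.6 there), extends this to matrix games observed with bounded error (Lemma~4.9), and applies the extension inductively. It then sums the local losses over the levels and converts distance from the value into an equilibrium guarantee, at the cost of a factor of two. The present proof keeps the induction on the tree, but needs no exact values, no perturbation of an underlying matrix game, and no separate summation or conversion.

The shorter route also gives the stated constant exactly. The induction in~\cite{lisy} bounds the loss at height $d$ by $2d\epsilon$. These bounds add up to $D(D+1)\epsilon$, which the conversion doubles to $2D(D+1)\epsilon$. The constant $2D^2$ appears there because the final summation charges the root $2(D-1)\epsilon$ rather than $2D\epsilon$. Theorem~\ref{thm:main} confirms that the statement is correct as published.

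\section{Conclusion}

We have proved the convergence theorem for SM-MCTS with propagated means from the definition of regret and one induction. The argument explains the quadratic dependence on the depth: the stored means oscillate by an amount at most linear in the height, and a best response can collect this amount once on each level. It uses the fact that a node returns the mean of the very rewards from which it learns, so it does not apply as it stands to SM-MCTS-A. Finding an equally short analysis of that variant is a natural next step.

\subsection*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:node}]
Let $a_{ij}(s)$ be the number that $h_{ij}$ would return if it were called during the $s$-th visit to $h$. We may draw the random numbers used below $h$ before the selection at $h$, so the visits to $h$ form a repeated game. (This device is from~\cite{kl15}.) By guaranteed exploration, applied from the root down, almost surely every node is visited infinitely often.

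One more reward changes a mean of $n$ rewards by at most $1/(n+1)$. Hence $a_{ij}(s)$ differs from the mean currently stored at $h_{ij}$ by $o(1)$, and so
\begin{equation}\label{eq:pay}
\glo^{h_{ij}}-o(1)\ \le\ a_{ij}(s)\ \le\ \ghi^{h_{ij}}+o(1)\qquad(s\to\infty).
\end{equation}
Let $N$ be the number of visits to $h$ in the first $t$ iterations. Then $g^h(t)=\frac1N\sum_{s\le N}a_{i_sj_s}(s)$. Use the Hannan consistency of player~1, and then~\eqref{eq:pay} together with the fact that the averages of a null sequence tend to zero:
\[
g^h(t)+\epsilon+o(1)\ \ge\ \max_i\frac1N\sum_{s\le N}a_{ij_s}(s)
\ \ge\ \max_i\frac1N\sum_{s\le N}\glo^{h_{ij_s}}-o(1).
\]
The last maximum equals $\max_p p\,\Mlo^h\hs_2^h(t)$, which gives the left inequality in~\eqref{eq:node}. The right inequality follows in the same way from the Hannan consistency of player~2 and the upper bound in~\eqref{eq:pay}.

Finally, each coordinate of $\hs_k^h(t)-\bar\sigma_k^h(t)$ is the average of $N$ martingale differences bounded by~1. Such averages tend to zero almost surely, by the strong law of large numbers for martingales. So~\eqref{eq:node} also holds for $\bar\sigma$.
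\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a run on which~\eqref{eq:node} holds. We show by induction on $d$ that every state $h$ of height at most $d$ satisfies
\begin{align}
\ghi^h-\glo^h&\le 2d\epsilon, \label{eq:osc}\\
u^h(br,\hs_2(t))&\le g^h(t)+d^2\epsilon+o(1), \label{eq:up}\\
u^h(\hs_1(t),br)&\ge g^h(t)-d^2\epsilon-o(1). \label{eq:low}
\end{align}
For $d=0$ the state is terminal, and the claims are trivial. Assume them for $d$, and let $h$ be an inner state of height at most $d+1$.

\emph{Oscillation.} Apply the right inequality of~\eqref{eq:node} at time $t$ with $q=\hs_2^h(t')$, and the left inequality at time $t'$ with $p=\hs_1^h(t)$. Subtracting gives, as $t,t'\to\infty$,
\[
g^h(t)-g^h(t')\le \hs_1^h(t)\,\bigl(\Mhi^h-\Mlo^h\bigr)\,\hs_2^h(t')+2\epsilon+o(1).
\]
Every entry of $\Mhi^h-\Mlo^h$ is at most $2d\epsilon$, by~\eqref{eq:osc} for the children. Letting $g^h(t)\to\ghi^h$ and $g^h(t')\to\glo^h$ along subsequences proves~\eqref{eq:osc} for $d+1$.

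\emph{Best responses.} Each child $c$ of $h$ has $g^c(t)\le\ghi^c+o(1)$, so~\eqref{eq:osc} and~\eqref{eq:up} give
\[
u^c(br,\hs_2(t))\le\glo^c+(d^2+2d)\epsilon+o(1).
\]
Let $p$ be the mixed action at $h$ of a best response to $\hs_2(t)$ in the subgame rooted at $h$. By~\eqref{eq:rec} and then~\eqref{eq:node},
\begin{align*}
u^h(br,\hs_2(t))&\le p\,\Mlo^h\,\hs_2^h(t)+(d^2+2d)\epsilon+o(1)\\
&\le g^h(t)+(d^2+2d+1)\epsilon+o(1).
\end{align*}
This is~\eqref{eq:up} for $d+1$. Exchanging the players and replacing each payoff $x$ by $1-x$ gives~\eqref{eq:low}, and the induction is complete.

Subtracting~\eqref{eq:low} from~\eqref{eq:up} with $d=D$ yields~\eqref{eq:gap}. There are finitely many states, so if $\delta\epsilon>0$, then from some time $t_0$ on the error term in~\eqref{eq:gap} is at most $\delta\epsilon$ in all of them. This implies~\eqref{eq:ne} with $\eta=(2D^2+\delta)\epsilon$. We used no property of $\hs$ other than~\eqref{eq:node}, so the proof applies equally to $\bar\sigma$.
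\end{proof}

\begin{rem*}
Suppose that the tree is grown incrementally. A new node receives one rollout, its next visits add its children one at a time, and its two copies of $A$ then take over. Any node that is visited infinitely often completes this phase, so all nodes are still visited infinitely often. The phase adds a bounded number of terms to $X_h$, $n_h$ and the action counts, and it affects only finitely many payoffs $a_{ij}(s)$ of the parent. The $o(1)$ terms in the proof of Lemma~\ref{lem:node} absorb these changes, so the lemma and the theorem remain valid. The copies of $A$ may also be initialized from the statistics of this phase, provided they keep their two defining properties.
\end{rem*}

\end{document}
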